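\documentclass[a4paper,reqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Equilibrium in a kinetic sea]{A short proof of convergence to
equilibrium for a disk in a kinetic sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{collisionless gas, free boundary, diffuse reflection}
\subjclass[2020]{35Q83, 35R35, 70F40, 70F45}

\begin{abstract}
A disk is pushed by a constant force $E$ through a collisionless gas, which
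it reflects diffusely, while a small decaying field acts on the particles.
Chen and Strauss stated that its velocity converges at an algebraic rate to
the equilibrium velocity $V_\infty$ of the field-free problem. We derive
their estimate, with a better rate and weaker decay conditions, from a single
comparison between the path of a particle and that of the disk. The statement
needs a correction: a transverse field can thin out the gas permanently, and
then the velocity does not tend to $V_\infty$. We find a condition on the
data that is necessary and sufficient for the estimate. It holds
automatically if $E=0$ or if there is no transverse field.
\end{abstract}

\maketitle

\section{Introduction}

Most rigorous work on a body moving through a collisionless gas lets the
particles fly freely between collisions. Chen and Strauss \cite{CS} allowed a
small external field to act on them, and stated that the velocity of the body
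still converges to its field-free equilibrium value. In this paper we give a
short proof of their estimate. We also show that it fails for some of the
fields they admit, and we determine exactly when it holds.

What makes such problems hard is memory. A reflected particle may be met
again much later, so that the drag depends on the whole past of the free
boundary. A field adds a second kind of memory, because the particles arriving
now carry the impulses they received when the field was still strong.

The algebraic approach to equilibrium was discovered by Caprino, Marchioro
and Pulvirenti \cite{CMP} for specular reflection. Maxwellian re-emission was
treated in \cite{ACMP} and general reflection kernels in \cite{CS1,CS2}; see
also the book \cite{BCM}. Later work concerns the influence of a wall
\cite{Koike}, uniqueness in one dimension \cite{IS}, and a piston in a
Boltzmann gas \cite{CDL}. We know of no proof or correction of the theorem of
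\cite{CS} subsequent to that paper.

The model is the following. Write $\bx=(x_1,x_\perp)\in\R\times\R^2$, and
likewise for other vectors. Let $D=\{|x_\perp|\le R\}$. The body occupies
$D(t)=\{X(t)\}\times D$ and obeys
\begin{equation}\label{newton}
\dot X=V,\qquad \dot V=E-F(t),\qquad X(0)=0,
\end{equation}
where $E$ is a constant. Away from the body the density of the gas satisfies
\begin{equation}\label{vlasov}
\partial_tf+\bv\cdot\nabla_\bx f+\bG(t,\bx)\cdot\nabla_\bv f=0,\qquad
f(0,\bx,\bv)=f_0(\bv).
\end{equation}
On the body, the outgoing density is $f_+=\cK f_-$, where $f_-$ is the
incoming density and
\begin{equation}\label{bc}
\cK g(t,x_\perp,\bv)=\int_{(u_1-V(t))(v_1-V(t))\le0}
K(v_1-V(t),u_1-V(t))\,g(t,x_\perp,u_1,v_\perp)\,du_1 .
\end{equation}
With $L(u)=u^2+\int_\R v_1^2K(v_1,u)\,dv_1$ and
$\tilde L(u)=\operatorname{sgn}(u)L(u)$, the drag is
\begin{equation}\label{drag}
F(t)=\int_D\int_{\R^3}\tilde L(V(t)-v_1)\,f_-(t,x_\perp,\bv)\,d\bv\,dx_\perp .
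\end{equation}
The sign makes $F$ oppose the motion, as in the proof of
\cite[Lemma 2.1]{CS}. Replacing $f_-$ by $f_0$ in \eqref{drag} gives a
function $F_{00}(V)$ of the velocity alone, and $V_\infty$ is the root of
$F_{00}(V_\infty)=E$.

Roughly speaking, our result is that near equilibrium
\begin{equation}\label{informal}
F(t)=\rho(t)F_{00}(V(t))+O(t^{-\sigma}),
\end{equation}
where $\rho(t)$ is the relative density to which the transverse field
$G_\perp$ alone would bring the gas at the disk. Hence
$V-V_\infty=O(t^{-\sigma})$ precisely when $E(1-\rho)$ decays at that rate on
average. The factor $\rho$ is missing in \cite{CS}. The proof of Lemma 3.1
there applies to the whole field a decay in $x_1$ that is assumed only for
$G_1$, and Theorem \ref{counter} below shows that the gap cannot be filled.
The regularity assertions of \cite{CS} are discussed in Remarks \ref{rem:Linf}
and \ref{rem:C1}. In particular, we prove $V\in C^1$ only for fields that do
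not focus the particles; in general we obtain a Lipschitz velocity.

In \cite{CS} the effect of the field is estimated by introducing an
intermediate time, cutting an integral into five pieces and optimizing. The
precollisions then require a separate analysis. Here both effects are read
off from one inequality, Lemma \ref{compare}. No cutting is needed, because
the resulting singularity at zero relative velocity is integrable against
$L$. Sections \ref{sec:field} and \ref{sec:pre} prove \eqref{informal} in
this way. In Section \ref{sec:proof} the decay follows from a scalar linear
equation, once for all solutions, and existence follows from a compactness
argument in which decay plays no role. Section \ref{sec:counter} contains the
counterexample.

Several ingredients are borrowed. Detecting precollisions by the mean
velocity of the body, and using Schauder's theorem, go back to \cite{CMP}.
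Bounding the reflected density by means of the short range of recolliding
velocities comes from \cite{ACMP,CS1,CS}. For $\bG=0$, the expansion in the
number of collisions and the parametrization of velocities by precollision
times appear in \cite{IS}. Lemma \ref{null} is a standard fact about grazing
trajectories; compare \cite{Guo}. No result of these papers is used.

\section{Assumptions and preliminaries}

Let $\jb{x}=(1+|x|^2)^{1/2}$. We assume that $\bG$ and $\nabla_\bx\bG$ are
continuous and that
\begin{equation}\label{G}
\bG=(G_1(t,x_1),G_\perp(t,x_\perp)),\qquad
|G_1|\le c_G\jb{t}^{-q}\jb{x_1}^{-m},\qquad |G_\perp|\le c_G\jb{t}^{-q}.
\end{equation}
The initial density is $f_0=a_0(v_1)b_0(v_\perp)\not\equiv0$, with
nonnegative even $C^1$ factors such that $\int b_0=1$ and
\begin{equation}\label{f0}
a_0+|a_0'|\le C\jb{v_1}^{-l_1-1},\qquad
b_0+|\nabla b_0|\le C\jb{v_\perp}^{-l_2-1},\qquad l_1>2,\quad l_2>1.
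\end{equation}
The kernel $K\ge0$ is even in each variable, is continuous off the axes, and
conserves mass: $\int_0^\infty v_1K(v_1,u)\,dv_1=|u|$. The even function $L$
is strictly increasing on $[0,\infty)$. Finally, for some $p\in(0,2]$,
$\delta_0\in(0,1]$ and $M\in L^1(\R)$,
\begin{align}
L(u)&\le C(|u|^p+u^2) &&\text{for } u\in\R,\label{L}\\
K(v_1,u)&\le C &&\text{for } |v_1|,|u|\le\delta_0,\label{Kb}\\
K(v_1,z-V)&\le M(z)\jb{z}^{l_1}
&&\text{for } |v_1|,|V-V_\infty|\le\delta_0,\ z\in\R.\label{KM}
\end{align}

These are the hypotheses under which \cite{CS} works, slightly weakened. No
regularity of $\bG$ is specified there, although characteristics are used
throughout. The bound \eqref{L} is stated there for small $u$ and used for
all $u$ in the proof of Lemma 3.2. The bound \eqref{f0} is written there as
$|\nabla f_0|\le C\jb{v_1}^{-l_1-1}\jb{v_\perp}^{-l_2-1}$, which is
equivalent for a nonconstant product, as one sees by freezing one variable.

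We denote by $(\check\bx(s),\check\bv(s))$ the characteristic of
\eqref{vlasov} that equals $(\bx,\bv)$ at time $t$, ignoring the body. We put
$f_{NB}=f_0(\check\bv(0))$. By a \emph{solution} we mean a locally Lipschitz
$V$ and a density $f$, with $f_-$ bounded, such that \eqref{newton},
$f_+=\cK f_-$ and \eqref{drag} hold a.e.\ and \eqref{vlasov} holds along
characteristics. The last requirement means, as in \cite[(4.1)]{CS}, that $f$
and $f_-$ equal $f_{NB}$ if the characteristic has not met the body before
time $t$, and otherwise equal the value of $f_+$ at the latest meeting.

Let $\gamma=|V(0)-V_\infty|>0$ and $\mu=\min(m,q-1)$. We assume $\mu>1$ and
fix any exponent with
\begin{equation}\label{sigma}
1<\sigma<\min(p+1,\mu).
\end{equation}
The transverse field enters through the quantities
\begin{gather*}
\rho(t)=\frac1{|D|}\int_D\int_{\R^2}b_0(\check v_\perp(0))\,dv_\perp\,dx_\perp,\\
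Y(t)=E\int_0^te^{s-t}(1-\rho(s))\,ds,\qquad
\eta=\sup_{t\ge0}\,(1+t)^\sigma|Y(t)|\in[0,\infty].
\end{gather*}
They depend on the data only, not on the solution. We call the field
\emph{nonfocusing} if $\partial\check x_1(s)/\partial v_1\ne0$ for all
$0\le s<t$, $x_1$ and $v_1$.

\begin{theorem}\label{main}
Let $\lambda=\min_{|V-V_\infty|\le3\gamma}F_{00}'(V)$.
\begin{enumerate}
\item[(a)] If $\gamma$ and $c_G$ are small enough, there is a solution. Its
velocity is Lipschitz, and $f_\pm$ are given explicitly in terms of $V$ and
$f_0$ by the series \eqref{series}. Moreover, $f\in L^\infty$ if \eqref{KM}
holds for all $v_1$, and $V\in C^1([0,\infty))$ if the field is nonfocusing.
\item[(b)] For every $B$ there is $A$ such that, if $\gamma$ is small enough
and $c_G+\eta\le B\gamma^{p+1}$, then every solution satisfies
\begin{equation}\label{decay}
|V(t)-V_\infty|\le\gamma e^{-\lambda t}+\frac{A\gamma^{p+1}}{(1+t)^\sigma}.
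\end{equation}
\item[(c)] Conversely, for every $A$ there is $B$ such that, if $\gamma$ is
small enough, $c_G\le\gamma^{2p+1}$ and some solution satisfies
\eqref{decay}, then $c_G+\eta\le B\gamma^{p+1}$.
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{CS} asserts existence and \eqref{decay} with no
condition on $\eta$. It assumes $\mu>1+1/p$ and $l_1>q+1$, its exponent is
given by $1/\sigma=1/(p+1)+1/\mu$, and the smallness of $c_G$ is specified in
its proof as $c_G<\frac12\gamma^{2p+1}$. That exponent satisfies
\eqref{sigma}. Thus (b) and (c) prove the estimate of \cite{CS} in exactly
those cases in which it is true. It is not always true.

\begin{theorem}\label{counter}
Let $E\ne0$, $G_1=0$ and $G_\perp=c_G\jb{t}^{-q}x_\perp/\jb{x_\perp}$. For all
small enough $\gamma$ and $c_G>0$, no solution satisfies $V(t)\to V_\infty$.
\end{theorem}

\begin{example}
If $E=0$, then $\eta=0$ for every field. If $G_\perp$ depends on $t$ only, in
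particular if $G_\perp=0$, then $\check v_\perp(0)$ is a translate of
$v_\perp$, so $\rho\equiv1$ and again $\eta=0$.
\end{example}

\begin{example}\label{ex:decay}
If $|G_\perp|\le c_G\jb{t}^{-q}\jb{x_\perp}^{-m}$ and $\sigma<2$, then
$\eta\le Cc_G$; see the end of Section \ref{sec:field}.
\end{example}

\begin{remark}\label{rem:Linf}
The assertion $f\in L^\infty$ is made in \cite{CS} with \eqref{KM} assumed
only for small $v_1$, but it does need a condition at large $v_1$. Indeed,
let $K=|u|\{(1-\theta(u))k_0(v_1)+\theta(u)k_1(v_1)\}$. Here
$k_0=2e^{-v_1^2}$, the function $k_1\ge0$ is smooth, even and unbounded with
the same first and second moments on $(0,\infty)$ as $k_0$, and $\theta$ is a
smooth even cutoff equal to $0$ near the origin and to $1$ near infinity. All
the hypotheses hold with $p=1$, yet $f_+$ is unbounded if $a_0>0$.
\end{remark}

\begin{remark}\label{rem:C1}
The assertion $V\in C^1$ is made in \cite{CS} for all fields, but the fixed
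point constructed there is only shown to be Lipschitz. We do not prove it for
focusing fields, and we suspect that a beam focused on the disk can make $F$
jump. The field is nonfocusing as soon as
$\int_0^\infty s\sup_{x_1}|\partial_{x_1}G_1|\,ds<1$, for instance if
$|\partial_{x_1}G_1|\le c_G\jb{t}^{-q}$ with $c_G$ small. This is the
classical disconjugacy argument. The function
$J=\partial\check x_1/\partial v_1$ satisfies
$\ddot J=(\partial_{x_1}G_1)J$, $J(t)=0$ and $\dot J(t)=1$. If $J(s_0)=0$
with $s_0<t$, then on $[s_0,t]$ the derivative $\dot J$ has a zero and
$|J(s)|\le s\max|\dot J|$. Hence
$\max|\dot J|\le\int_{s_0}^t|\ddot J|<\max|\dot J|$, which is absurd.
\end{remark}

Next we check that $V_\infty$ and $\lambda$ are well defined.

\begin{lemma}
$F_{00}$ is a $C^1$ bijection of $\R$ with $F_{00}'>0$.
\end{lemma}

\begin{proof}
We have $F_{00}(V)=|D|\int\tilde L(u)a_0(V-u)\,du$. By \eqref{f0} and
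\eqref{L} we may differentiate and integrate by parts, which gives
$F_{00}'(V)=|D|\int a_0(V-u)\,d\tilde L(u)>0$. Since $\tilde L$ is increasing
and $L\ge u^2$, monotone convergence in
$\int\tilde L(V-v_1)a_0(v_1)\,dv_1$ gives $F_{00}(\pm\infty)=\pm\infty$.
\end{proof}

Put $\lambda_0=\min_{|V-V_\infty|\le1}F_{00}'$. For a small
$\delta\le\delta_0/4$ to be fixed below, let $\cW$ be the set of continuous
functions $W$ on $[0,\infty)$ with $|W-V_\infty|\le\delta$, with the topology
of locally uniform convergence. When $W\in\cW$ is given, $X$ and $\cK$ refer
to a body moving with velocity $W$. Constants $C$ are independent of
$\delta,\gamma,c_G,A,B,t$ and $W$.

We take $c_G\le\delta$ so small that along every characteristic
\begin{equation}\label{osc}
|\check\bv(s)-\check\bv(s')|\le Cc_G\le\delta .
\end{equation}
With $\omega(\bv)=\jb{v_1}^{-l_1-1}\jb{v_\perp}^{-l_2-1}$, it follows from
\eqref{f0} that
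\begin{equation}\label{crude}
f_{NB}\le C\omega,\qquad |f_{NB}-f_0|\le Cc_G\,\omega,\qquad
|\rho-1|\le Cc_G .
\end{equation}

\section{Effect of the field on the drag}\label{sec:field}

Let $W\in\cW$. We consider a characteristic with $x_1=X(t)$ at time $t$, and
we write $u=W(t)-v_1$ for the relative velocity. In this section we suppose
that, for some $\varepsilon\le1$,
\begin{equation}\label{eps}
|W(s)-V_\infty|\le\varepsilon(1+s)^{-\sigma}\qquad\text{for }0\le s\le t.
\end{equation}
Seen from the body, the particle then moves almost uniformly.

\begin{lemma}\label{compare}
For $0\le s\le t$,
\[
|\check x_1(s)-X(s)-(t-s)u|\le C(\varepsilon+c_G)\frac{t-s}{1+t}.
\]
\end{lemma}

\begin{proof}
By Taylor's formula,
\[
\check x_1(s)-X(s)-(t-s)u
=\int_s^t\big\{W(r)-W(t)+(r-s)G_1(r,\check x_1(r))\big\}\,dr .
\]
As $\sigma<q-1$, the integrand is bounded by
$C(\varepsilon+c_G)(1+r)^{-\sigma}$. The mean of the decreasing function
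$(1+r)^{-\sigma}$ over $[s,t]$ is at most its mean over $[0,t]$, which is at
most $C/(1+t)$ because $\sigma>1$.
\end{proof}

Let $F_0(t)$ be the integral \eqref{drag} with $V=W$ and with $f_{NB}$ in
place of $f_-$.

\begin{lemma}\label{field}
$|F_0(t)-\rho(t)F_{00}(W(t))|\le Cc_G(1+t)^{-\sigma}$.
\end{lemma}

\begin{proof}
Lemma \ref{compare} and $|X(s)|\le Cs$ give
$(t-s)|u|\le|\check x_1(s)|+C\jb{s}$. Adding $(1+s)|u|$, we get
\[
(1+t)|u|\le C\jb{s}\jb{\check x_1(s)}\jb{u}.
\]
Since $\sigma<m$ and $\sigma<q-1$, it follows that
\begin{equation}\label{kick}
|\check v_1(0)-v_1|\le
c_G\int_0^t\frac{\jb{s}^{\sigma-q}\,ds}{(\jb{s}\jb{\check x_1(s)})^\sigma}
\le\frac{Cc_G}{(1+t)^\sigma}\,\frac{\jb{u}^\sigma}{|u|^\sigma}.
\end{equation}
The horizontal and transverse characteristics are independent of each other.
Therefore
\[
F_0(t)-\rho(t)F_{00}(W(t))
=|D|\rho(t)\int_\R\tilde L(u)\,\{a_0(\check v_1(0))-a_0(v_1)\}\,dv_1 .
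\]
By \eqref{f0}, \eqref{L}, \eqref{osc} and \eqref{kick}, this is bounded by
\[
\frac{Cc_G}{(1+t)^\sigma}\int_\R
\frac{|u|^p+u^2}{\jb{u}^{l_1+1}}\,\frac{\jb{u}^\sigma}{|u|^\sigma}\,du .
\]
The integral converges at $0$ because $\sigma<p+1$, and at infinity because
$l_1>2$.
\end{proof}

The same computation proves Example \ref{ex:decay}. For $x_\perp\in D$ we
have $|\check x_\perp(s)+(t-s)v_\perp|\le C$. So in that example \eqref{kick}
holds with $\check v_\perp(0)-v_\perp$ on the left and $v_\perp$ in place of
$u$. As $|v_\perp|^{-\sigma}$ is locally integrable in $\R^2$, we obtain
$|\rho-1|\le Cc_G(1+t)^{-\sigma}$, and hence $\eta\le Cc_G$.

\section{Effect of the precollisions on the drag}\label{sec:pre}

Let $W\in\cW$ be arbitrary. A point $\zeta=(t,x_\perp,\bv)$ of
$[0,\infty)\times\R^2\times\R^3$ stands for a particle that is in the plane
$x_1=X(t)$ of the body at time $t$.

\begin{lemma}\label{null}
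If $Z$ is a null set of such points, then the characteristic through almost
every $\zeta$ avoids $Z$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the volume preserving flow from time $t$ back to time $0$,
and let $\Psi(\zeta)=\Phi_t(X(t),x_\perp,\bv)$. This map is $C^1$, and
$\partial_t\Psi$ is the image under $D\Phi_t$ of the vector
$(W(t)-v_1,-v_\perp,-\bG)$. Hence $|\det D\Psi|=|W(t)-v_1|$, and $\Psi$ is a
local diffeomorphism outside a null set. So $\Psi(Z)$ and
$\Psi^{-1}(\Psi(Z))$ are null.
\end{proof}

Now let $x_\perp\in D$. If $v_1\ne W(t)$, then $s=t$ is an isolated zero of
$\check x_1(s)-X(s)$. So if the characteristic meets the body during $[0,t)$,
there is a last time $\tau<t$ at which it does. In that case we put
$\chi(\zeta)=1$ and $P\zeta=(\tau,\check x_\perp(\tau),\check\bv(\tau))$. In
all other cases we put $\chi(\zeta)=0$. The equation for $g=f_-$ is
\begin{equation}\label{linear}
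g=g_0+\cT g,\qquad g_0=(1-\chi)f_{NB},\qquad \cT g=\chi\cdot(\cK g)\circ P .
\end{equation}
By Fubini's theorem and Lemma \ref{null}, $\cT$ respects equality a.e. If
$\chi=1$, then $\check v_1-W$ vanishes somewhere in $[\tau,t]$ by Rolle's
theorem, so \eqref{osc} gives
\begin{equation}\label{slab}
|\check v_1(s)-V_\infty|\le2\delta\qquad\text{for }0\le s\le t.
\end{equation}

\begin{lemma}\label{neumann}
If $\delta$ is small, then $0\le\cT^ng_0\le C2^{-n}\omega$, and
\begin{equation}\label{series}
g_W=\sum_{n=0}^\infty\cT^ng_0
\end{equation}
is the only bounded solution of \eqref{linear}, up to null sets, on
$[0,\infty)$ or on any time interval $[0,T]$.
\end{lemma}

\begin{proof}
Let $S$ be the slab $|v_1-V_\infty|\le2\delta$. By \eqref{slab}, $\cT g$
vanishes outside $S$ and involves only the values of $\cK g$ in $S$. By
\eqref{osc}, $P$ changes $\jb{v_\perp}$ by a bounded factor. Thus \eqref{KM}
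and \eqref{crude} give $\cT g_0\le C\jb{v_\perp}^{-l_2-1}$.

Next suppose that $g$ vanishes outside $S$ and that
$|g|\le\jb{v_\perp}^{-k}$, where $k=0$ or $k=l_2+1$. Then the integral
\eqref{bc} extends over an interval of length at most $4\delta$ on which
\eqref{Kb} applies. Hence
\[
|\cT g|\le C\delta\jb{v_\perp}^{-k}\le\tfrac12\jb{v_\perp}^{-k}.
\]
The case $k=l_2+1$ gives the bound on $\cT^ng_0$, and the sum solves
\eqref{linear} by monotone convergence. The difference of two bounded
solutions vanishes outside $S$, so the case $k=0$ shows that it is zero.
\end{proof}

Let $F_W(t)$ be the drag \eqref{drag} with $V=W$ and $f_-=g_W$.

\begin{lemma}\label{force}
For every $W\in\cW$,
\begin{equation}\label{force1}
|F_W(t)-F_{00}(W(t))|\le C(\delta^{p+1}+c_G).
\end{equation}
If \eqref{eps} holds, then
\begin{equation}\label{force2}
|F_W(t)-\rho(t)F_{00}(W(t))|\le C(\varepsilon^{p+1}+c_G)(1+t)^{-\sigma}.
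\end{equation}
\end{lemma}

\begin{proof}
The difference $g_W-f_{NB}$ is bounded by $C\omega$ and vanishes where
$\chi=0$. So if at time $t$ the condition $\chi=1$ implies $|u|\le r$, then
\begin{equation}\label{range}
|F_W(t)-F_0(t)|\le C\int_{|u|\le r}|u|^p\,du\le Cr^{p+1}.
\end{equation}
By \eqref{slab} we may always take $r=3\delta$, and then \eqref{crude} gives
\eqref{force1}. Under \eqref{eps}, Lemma \ref{compare} with $s=\tau$ allows
$r=C(\varepsilon+c_G)/(1+t)$, and then Lemma \ref{field} gives
\eqref{force2}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We now fix $\delta$ so that Lemma \ref{neumann} holds and the right side of
\eqref{force1} is less than $\lambda_0\delta/2$ for all small $c_G$. This is
possible because $p>0$. We assume $\gamma\le\min(\delta/2,1/3)$.

\begin{lemma}\label{trap}
If $W\in\cW$ is Lipschitz on $[0,T]$, with $W(0)=V(0)$ and $\dot W=E-F_W$
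a.e.\ there, then $|W-V_\infty|\le\delta/2$ on $[0,T]$. Every solution
satisfies $V\in\cW$ and $F=F_V$ a.e.
\end{lemma}

\begin{proof}
Where $|W-V_\infty|>\delta/2$, the term $E-F_{00}(W)$ has the sign of
$V_\infty-W$ and size at least $\lambda_0\delta/2$. By \eqref{force1},
$|W-V_\infty|$ decreases there. This proves the first statement. If a
solution reached $|V-V_\infty|=\delta$ for the first time at $T$, then
$W(t)=V(\min(t,T))$ would have $F_W=F$ on $[0,T]$ by Lemma \ref{neumann},
contradicting the first statement. So $V\in\cW$, and Lemma \ref{neumann}
gives $F=F_V$.
\end{proof}

\begin{proof}[Proof of \textup{(b)} and \textup{(c)}]
For a solution, put $w=V-V_\infty$ and
$\beta(t)=\int_0^1F_{00}'(V_\infty+\theta w)\,d\theta$, so that
$F_{00}(V)-E=\beta w$. Then
\[
\dot w=-\beta w+E(1-\rho)+d,\qquad
d=(1-\rho)\beta w-\{F_V-\rho F_{00}(V)\}.
\]
Since $E(1-\rho)=\dot Y+Y$, the function $z=w-Y$ has $|z(0)|=\gamma$ and
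satisfies
\begin{equation}\label{z}
\dot z+\beta z=(1-\beta)Y+d,\qquad\text{equivalently}\qquad
\dot z+z=(1-\beta)w+d .
\end{equation}
Suppose that \eqref{decay} holds on $[0,T]$ and that $A\gamma^p\le1$. Then on
this interval $|w|\le2\gamma$, so that $\lambda_0\le\lambda\le\beta\le C$.
Also \eqref{eps} holds with $\varepsilon=C\gamma$. By \eqref{crude} and
\eqref{force2},
\begin{equation}\label{d}
|d(t)|\le C(\gamma^{p+1}+c_G)(1+t)^{-\sigma}\qquad\text{on }[0,T].
\end{equation}
We shall also use that
$\int_0^te^{-c(t-s)}(1+s)^{-\sigma}ds\le C(1+t)^{-\sigma}$ for fixed $c>0$,
which follows from $1+t\le(1+s)(1+t-s)$.

For (b), Duhamel's formula for the first equation in \eqref{z} gives
\[
|w(t)|\le|z(t)|+|Y(t)|\le\gamma e^{-\lambda t}
+C_1(1+B)\gamma^{p+1}(1+t)^{-\sigma}\qquad\text{on }[0,T],
\]
with $C_1$ independent of $A$. Choose $A=2C_1(1+B)$, and then $\gamma$ small.
Inequality \eqref{decay} is strict at $t=0$, and we have just shown that it
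is strict at $T$ whenever it holds on $[0,T]$. Hence it holds for all time.

For (c), estimate \eqref{d} holds for all $t$. With
$c=\frac12\min(1,\lambda_0)$, the second equation in \eqref{z} gives
\[
|Y(t)|\le|w(t)|+|z(t)|\le C\gamma e^{-ct}
+C(1+A)\gamma^{p+1}(1+t)^{-\sigma}.
\]
Also $|Y|\le Cc_G\le C\gamma^{2p+1}$ by \eqref{crude}. Since
$\min(\gamma^{2p+1},\gamma e^{-ct})\le\gamma^{p+1}e^{-ct/2}$, we conclude
that $\eta\le C(1+A)\gamma^{p+1}$.
\end{proof}

For existence we need to know that the incoming density depends continuously
on the motion.

\begin{lemma}\label{cont}
Fix $W\in\cW$. The map $(\zeta',W')\mapsto g_{W'}(\zeta')$ is continuous at
$(\zeta,W)$ for a.e.\ $\zeta$. If the field is nonfocusing, this is so for
every $t$ and a.e.\ $(x_\perp,\bv)$.
\end{lemma}

\begin{proof}
In this proof, continuity at $\zeta$ means joint continuity at $(\zeta,W)$.
By uniform convergence it suffices to treat each $g_n=\cT^ng_0$.

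Let $N$ be a null Borel set of triples $(s,x_\perp,v_\perp)$ containing
$\{s=0\}$ and $\{|x_\perp|=R\}$. Let $Z$ be the null set of points
$(s,x_\perp,\bv)$ for which $(s,x_\perp,v_\perp)\in N$ or $v_1=W(s)$. Call
$\zeta$ \emph{good} if $v_1\ne W(t)$ and its characteristic avoids $Z$ during
$[0,t)$. By Lemma \ref{null}, a.e.\ $\zeta$ is good.

At a good point, $\check x_1-X$ has only simple zeros in $[0,t]$, hence
finitely many. None of those in $[0,t)$ occurs at $s=0$ or with
$|\check x_\perp|=R$. A small change of $(\zeta,W)$ changes $\check x_1-X$
little in $C^1$. It therefore moves these zeros slightly, creates no new
ones, and does not alter which of them lie on the disk. So $\chi$ is locally
constant, and $P$ is continuous at $\zeta$ if $\chi=1$. In particular $g_0$
is continuous at good points.

Suppose that $g_n$ is continuous a.e. By Fubini's theorem we can choose $N$
so that, for $(s,x_\perp,v_\perp)\notin N$ with $x_\perp\in D$, the function
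$g_n$ is continuous at $(s,x_\perp,u_1,v_\perp)$ for a.e.\ $u_1$. Near the
slab $S$, the integrand of $\cK g_n$ is dominated by $CM(u_1)$, because of
\eqref{KM} and $g_n\le C\omega$. So $\cK g_n$ is continuous at the points of
$S\setminus Z$. Hence $g_{n+1}=\chi\cdot(\cK g_n)\circ P$ is continuous at
every good point, and the first statement follows by induction.

For the second statement, fix $t$. It suffices to show that for a.e.\
$(x_\perp,v_\perp)$, a.e.\ $v_1$ is good. The transverse flow preserves
volume, so for a.e.\ $(x_\perp,v_\perp)$ the set $I$ of times $s\in[0,t)$ with
$(s,\check x_\perp(s),\check v_\perp(s))\in N$ is null. For $s<t$, the map
$v_1\mapsto\check x_1(s)=X(t)-(t-s)v_1+O(1)$ is onto and has a nonvanishing
derivative. So the equation $\check x_1(s)=X(s)$ defines a $C^1$ function
$v_1=\nu(s)$ on $[0,t)$, and $\nu'(s)=0$ exactly when $\check v_1(s)=W(s)$.
A velocity that is not good thus equals $W(t)$, lies in $\nu(I)$, or is a
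critical value of $\nu$. By Sard's theorem these form a null set.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
By \eqref{force1}, there is a $\Lambda$ with $|E-F_W|\le\Lambda$ for all
$W\in\cW$. The functions in $\cW$ with Lipschitz constant at most $\Lambda$
form a compact convex subset of $C([0,\infty))$. We map this set into itself
by sending $W$ to the truncation, at the levels $V_\infty\pm\delta$, of
\[
U_W(t)=V(0)+\int_0^t(E-F_W(s))\,ds .
\]
The integrand of $F_W$ is dominated by $C\jb{v_1}^2\omega$, and the monotone
function $\tilde L$ is continuous outside a countable set. So Lemma
\ref{cont} and dominated convergence show that the map is continuous. By the
Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact
convex set in a locally convex space has a fixed point; call it $V$. Until
$|U_V-V_\infty|$ reaches $\delta$ we have $V=U_V$, and Lemma \ref{trap} shows
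that it never does. Thus $\dot V=E-F_V$ a.e.

We put $f_-=g_V$ and $f_+=\cK g_V$, which is finite a.e.\ by conservation of
mass, and we define $f$ along the characteristics. This is a solution. If
\eqref{KM} holds for all $v_1$, then $f_+\le C\|M\|_{L^1}$, so $f$ is
bounded. If the field is nonfocusing, the second statement of Lemma
\ref{cont} and dominated convergence show that $F_V$ is continuous, so
$V\in C^1$.
\end{proof}

\begin{remark}
Suppose that the whole field satisfies
$|\bG(t,\bx)|\le c_G\jb{t}^{-q}\jb{x_1}^{-m}$, which is the bound actually
used in \cite[Lemma 3.1]{CS}. Then its separated form is not needed. Indeed,
\eqref{kick} holds for $|\check\bv(0)-\bv|$, which gives Lemma \ref{field}
with $\rho\equiv1$, and the only other use of separation was to prove
$V\in C^1$. So for such fields a solution exists and (b) holds with $\eta=0$.
\end{remark}

\section{Proof of Theorem \ref{counter}}\label{sec:counter}

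Fix $s\ge0$, $x_\perp\in D$ and $v_\perp\ne0$, and let $t\to\infty$. Since
$q>2$, we have $\check x_\perp(s)=-(t-s)v_\perp+O(1)$, so that
$\check x_\perp(s)/\jb{\check x_\perp(s)}\to-v_\perp/|v_\perp|$. With
$\kappa=c_G\int_0^\infty\jb{s}^{-q}ds>0$, dominated convergence gives
\[
\check v_\perp(0)=v_\perp-c_G\int_0^t\jb{s}^{-q}
\frac{\check x_\perp(s)}{\jb{\check x_\perp(s)}}\,ds
\longrightarrow v_\perp+\kappa\frac{v_\perp}{|v_\perp|}.
\]
By dominated convergence again, followed by polar coordinates,
\[
\rho(t)\longrightarrow\rho_\infty
=\int_{\R^2}b_0\Big(v_\perp+\kappa\frac{v_\perp}{|v_\perp|}\Big)dv_\perp
=\int_{|v_\perp|>\kappa}\Big(1-\frac{\kappa}{|v_\perp|}\Big)
b_0(v_\perp)\,dv_\perp<1 .
\]

Suppose now that a solution satisfies $V(t)\to V_\infty$. By Lemma
\ref{trap}, $V\in\cW$ and $F=F_V$. Because $G_1=0$, we have
$F_0=\rho F_{00}(V)$ exactly, and a precollision requires $v_1$ to be the
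mean of $V$ over $[\tau,t]$. So \eqref{range} holds with
\[
r=\sup_{0\le s<t}\Big|V(t)-\frac1{t-s}\int_s^tV\Big|,
\]
which tends to $0$ because $V$ converges. Therefore $F_V(t)\to\rho_\infty E$.
Thus $\dot V=E-F_V$ tends to $(1-\rho_\infty)E\ne0$, which is impossible for
a bounded function $V$. \qed

\end{document}
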